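\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{setspace}
\usepackage{mathptmx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\NE}{\varphi^{\mathsf{NE}}}

\title{A short proof of the choice-based axiomatization\\ of Nash equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{crescenzi} characterizes the Nash equilibrium correspondence by two
dominance axioms and two choice-theoretic consistency axioms. A shorter proof of
his theorem is given, in its full generality. The main step of the original
proof rebuilds a game from a chain of auxiliary games. That step is replaced by
a single split of a smallest counterexample into the row and the column through
an equilibrium. The characterization is also shown to hold for compact, convex
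games with continuous, quasi-concave payoffs.

\bigskip
\noindent JEL CLASSIFICATION: C72
\end{abstract}

\onehalfspacing

\section{Introduction}
An axiomatization explains a solution concept best when one can see at a glance
why the axioms force it. This note offers such an argument for the theorem of
\citet{crescenzi}, according to which four axioms single out Nash equilibrium
among the solution concepts for normal-form games.

Informally, the axioms are as follows. \textit{Joint dominance} (JD) requires
profiles of dominant strategies to be selected. \textit{Invariance to strictly
dominated strategies} (ISDS) requires the selection to stay the same when such
strategies are deleted. By \textit{independence of irrelevant strategies} (IIS),
a selected profile remains selected in any smaller game that contains it. By
\textit{merging consistency} (MC), a profile selected in two games remains
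selected when their strategy sets are pooled.

The substantial part of the theorem is that every equilibrium is selected. The
proof below rests on one picture: a game is the merger of the row and the column
through any one of its cells. Call a player active if she has more than one
strategy, and take a game with as few active players as possible in which some
equilibrium is rejected. By JD, at least two players are active. The row and the
column through the equilibrium then have fewer active players, so the
equilibrium is selected in both. This contradicts MC.

The original proof is already elementary, and the gain here is in structure
rather than in tools: no sequence of auxiliary games has to be constructed or
checked. Section \ref{sub:Compare} says exactly what is removed and what is
retained.

\paragraph{Related work.}
The axioms, the domain condition, and the statements of Lemma \ref{lem} and
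Theorem \ref{thm} are due to \citet{crescenzi}, whose proof is the only one I
know of. I keep his two-profile test for ruling out non-equilibria, as well as
his idea of applying JD to games with one active player.

The form of my argument comes from \citet{pelegtijs}, who characterize Nash
equilibrium through one-person rationality, consistency and converse consistency
by induction on the number of players. Their reduced games have fewer players.
Crescenzi's axioms compare only games with the same players, so I count active
players instead.

IIS and MC are counterparts of the properties $\alpha$ and $\gamma$ of
\citet{sen}. \citet{sprumont} uses essentially these two conditions to study
when joint choices are Nash-rationalizable, and product sets in which only one
agent has a choice are central to his analysis too. The recent axiomatizations
of \citet{voorneveld} and \citet{brandlbrandt} rely on different axioms, which
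compare games with different payoffs. No result from any of these papers is
used in the proofs below.

\paragraph{Paper structure.}
Section \ref{sec:Prelim} fixes notation. Section \ref{sec:Ax} states the axioms
and contains the entire proof. Section \ref{sec:Disc}, on which the proof does
not depend, compares it with the original, extends the domain, and shows that
repeated merging cannot be avoided.

\section{Preliminary definitions}\label{sec:Prelim}
A \textbf{game} consists of players $I=\{1,\dots,n\}$, with $n\geq 1$, non-empty
strategy sets $S_i$ of any cardinality, and complete and transitive preferences
$\succeq_i$ on $S=S_1\times\dots\times S_n$. Strict preference is written
$\succ_i$. As usual, $s=(s_i,s_{-i})\in S_i\times S_{-i}$; when $n=1$, the only
element of $S_{-i}$ is the empty list. Player $i$ is a \textbf{dummy} if
$|S_i|=1$ and is \textbf{active} otherwise.

A \textbf{reduction} of a game is obtained by restricting all preferences to a
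non-empty product set $T=T_1\times\dots\times T_n\subseteq S$. Whenever a game
is under discussion, I denote it and its reductions by their sets of profiles.
A reduction $T$ of $S$ is \textbf{strict} if $T\neq S$ and, for every $i$ and
every $s_i\in S_i\setminus T_i$, some $t_i\in T_i$ satisfies
$(t_i,r_{-i})\succ_i(s_i,r_{-i})$ for all $r_{-i}\in S_{-i}$. The
\textbf{merger} of two reductions $T$ and $U$ is
$T\vee U=(T_1\cup U_1)\times\dots\times(T_n\cup U_n)$.

A non-empty class of games $\Gamma$ is \textbf{d-closed} if, along with each of
its games, it contains every reduction in which some player has exactly one or
exactly two strategies. A \textbf{solution concept} $\varphi$ on $\Gamma$
selects a possibly empty set $\varphi(S)\subseteq S$ in each game $S$ of
$\Gamma$. A profile $s\in S$ is a \textbf{Nash equilibrium} if
$s\succeq_i(t_i,s_{-i})$ for all $i$ and all $t_i\in S_i$. The set of these
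profiles is $\NE(S)$.

\section{Axiomatic analysis}\label{sec:Ax}
\subsection{Axioms}
In the following, $S$ is any game in $\Gamma$, and $T$ and $U$ are any
reductions of $S$ that belong to $\Gamma$.

\paragraph{Joint dominance (JD).}
\emph{If $s\in S$ is dominant, meaning that $(s_i,t_{-i})\succeq_i t$ for all
$i\in I$ and all $t\in S$, then $s\in\varphi(S)$.}

\paragraph{Invariance to strictly dominated strategies (ISDS).}
\emph{If $T$ is a strict reduction of $S$, then $\varphi(T)=\varphi(S)$.}

\paragraph{Independence of irrelevant strategies (IIS).}
$T\cap\varphi(S)\subseteq\varphi(T)$.

\paragraph{Merging consistency (MC).}
\emph{If $T\vee U=S$, then $\varphi(T)\cap\varphi(U)\subseteq\varphi(S)$.}

\subsection{Characterization}
Each of the two inclusions needs only two axioms.

\begin{lemma}\label{lem}
Let $\varphi$ be a solution concept on a d-closed class $\Gamma$.
\begin{itemize}
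\item[(a)] Under IIS and ISDS, $\varphi$ selects only Nash equilibria.
\item[(b)] Under MC and JD, $\varphi$ selects all Nash equilibria.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $s\in S$ is not an equilibrium, then $t\succ_i s$ for some $i$ and some
$t=(t_i,s_{-i})$. The reductions $\{s,t\}$ and $\{t\}$ are in $\Gamma$, and the
second is a strict reduction of the first. By IIS and ISDS,
\[
\{s,t\}\cap\varphi(S)\subseteq\varphi(\{s,t\})=\varphi(\{t\})\subseteq\{t\},
\]
so $s\notin\varphi(S)$.

(b) Otherwise, among the games in $\Gamma$ with an equilibrium that is not
selected, let $S$ have the fewest active players, and let $s$ be such an
equilibrium. With at most one active player, an equilibrium is
dominant.\footnote{For a dummy, the dominance condition reads $t\succeq_i t$.
For a sole active player, $t_{-i}=s_{-i}$, so it is the equilibrium condition.}
Hence, by JD, $S$ has at least two. Let $i$ be one of them, and consider the row
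and the column through $s$:
\[
R=\{s_i\}\times S_{-i},\qquad C=S_i\times\{s_{-i}\}.
\]
Each has fewer active players than $S$, so each has a dummy and is in $\Gamma$.
Since $s$ is an equilibrium of both, minimality gives
$s\in\varphi(R)\cap\varphi(C)$. But $R\vee C=S$, so $s\in\varphi(S)$ by MC, a
contradiction.
\end{proof}

\begin{theorem}[\citealp{crescenzi}]\label{thm}
On any d-closed class of games, $\NE$ satisfies JD, ISDS, IIS and MC, and no
other solution concept does.
\end{theorem}

\begin{proof}
Uniqueness is Lemma \ref{lem}. To check the axioms for $\NE$, fix $s\in S$ and
let $D_i=\{t_i\in S_i:(t_i,s_{-i})\succ_i s\}$. By completeness, $s$ is an
equilibrium of a reduction $T\ni s$ exactly when each $T_i$ is disjoint from
$D_i$. Disjointness from $D_i$ passes to subsets and to unions, which gives IIS
and MC. If $s$ is dominant, every $D_i$ is empty, which gives JD.

For ISDS, let $T$ be a strict reduction of $S$, so that each deleted strategy of
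a player $i$ is strictly worse against $s_{-i}$ than some strategy in $T_i$. If
$s\notin T$, then some $D_i$ is non-empty, and $s$ is an equilibrium of neither
game. If $s\in T$, then by transitivity every non-empty $D_i$ meets $T_i$, so
$s$ is an equilibrium of both games or of neither.
\end{proof}

\section{Discussion}\label{sec:Disc}
\subsection{Comparison with the original proof}\label{sub:Compare}
The main change is in part (b) of Lemma \ref{lem}. \citet{crescenzi} orders the
players and defines a chain of $n$ games, in the $k$th of which only the first
$k$ players may deviate from $s$. At each of the $n-1$ links he defines a further
game. He checks that both kinds of game lie in the domain and that each merger
yields the next member of the chain, and he invokes JD both at the start and in
the inductive step. The proof above uses two auxiliary games, treats them alike,
and invokes JD and MC once each. It needs no ordering of the players, and the
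count that makes $R$ and $C$ smaller also places them in the domain. Unwinding
the minimality argument, always with the highest-numbered active player, would
retrace his chain backwards. The saving is that the chain never has to be
described.

Part (a) is his argument, written as one string of inclusions. In the converse,
he verifies MC in detail and leaves the other three axioms to the reader. Here
the sets $D_i$ handle all four.

\subsection{Domain}
Crescenzi points out that his theorem does not cover the class $\Gamma^c$ of
games whose strategy sets are non-empty, compact, convex subsets of Euclidean
spaces and whose preferences are represented by continuous payoff functions,
quasi-concave in own strategy. The obstacle is that two-point sets are not
convex. Using the column in part (a) as well removes it.

\begin{proposition}
The conclusion of Theorem \ref{thm} holds on $\Gamma^c$.
\end{proposition}

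\begin{proof}
The verification of the axioms for $\NE$ is valid on any class. Part (b) of
Lemma \ref{lem} needs only rows and columns, and these stay in $\Gamma^c$. For
part (a), suppose $s_i$ is not in the set $B$ of best replies to $s_{-i}$. This
set is non-empty, compact and convex. Thus $C'=B\times\{s_{-i}\}$ is in
$\Gamma^c$, and it is a strict reduction of $C=S_i\times\{s_{-i}\}$. By IIS and
ISDS, $C\cap\varphi(S)\subseteq\varphi(C)=\varphi(C')\subseteq C'$. Since
$s\in C\setminus C'$, we get $s\notin\varphi(S)$.
\end{proof}

\subsection{The number of mergers}
When unwound, both proofs apply MC $n-1$ times to a game with $n$ active
players. No proof can do with fewer in general, so some form of induction must
remain. Call the inclusion in MC, for one particular triple of games, an
\emph{instance} of MC.

\begin{proposition}
For every $n\geq2$ there are an $n$-player game $S$ and an equilibrium $s$ of
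$S$ with the following property. On the d-closed class of all reductions of $S$,
given any list of at most $n-2$ instances of MC, some solution concept satisfies
JD, ISDS, IIS and the listed instances, but does not select $s$ in $S$.
\end{proposition}

\begin{proof}
Let $S=\{0,1\}^n$ and $s=(0,\dots,0)$. Everyone gets payoff $1$ if at least two
players choose $1$, and payoff $0$ otherwise. The reductions containing $s$ are
the games $S^J$, for $J\subseteq I$, in which the members of $J$ keep both
strategies and the others keep only $0$. No unilateral deviation from $s$
changes payoffs. Hence $s$ is an equilibrium of every $S^J$, and no $S^J$ has a
strict reduction. If $|J|\geq2$, then $s$ is not dominant in $S^J$, because $1$
is strictly better than $0$ when exactly one opponent chooses $1$.

For a partition $P$ of $I$, let $\varphi_P$ agree with $\NE$, except that $s$ is
removed from the solutions of $S^J$ whenever $J$ is not contained in a block of
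$P$. The axioms can be checked one profile at a time, so by Theorem \ref{thm}
only $s$ needs attention. JD and ISDS hold by the previous paragraph. IIS holds
because a block that contains $J$ contains every subset of $J$. An instance of
MC can fail only if it merges some $S^J$ and $S^K$ with $J$ and $K$ non-empty
and contained in different blocks.

Start with the partition into singletons. While a listed instance fails, unite
the two blocks concerned. That instance then holds for every coarser partition,
so the process stops after at most $n-2$ steps. The final partition $P$ has at
least two blocks, and therefore $s\notin\varphi_P(S)$.
\end{proof}

\end{document}
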